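\documentclass[11pt,a4paper]{article}
\usepackage[left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Auctions between Learning Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolumbus and Nisan showed that two multiplicative-weights agents in a repeated second-price auction settle on a price below the second value, whereas two mean-based agents in a first-price auction, if their dynamics converge, settle on the second value. We give short, self-contained proofs of both theorems. The first follows from one telescoping inequality for the agents' total weights. The second follows by examining a single bid, and needs no assumption about regret. We also prove their conjecture that the first-price theorem does not need the convergence assumption.
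\end{abstract}

\section{Introduction}

Two users compete again and again for copies of the same item, and each leaves the bidding to a learning algorithm. The ``high player'' has value $v$, the ``low player'' has value $w\le v$, and bids lie on a grid of step $\epsilon$. \emph{Who wins in the long run, and at what price?}

Kolumbus and Nisan \cite{KN} answered this question for the two basic auction formats. Their two theorems lie behind their main conclusion, that a user can profit by lying to his own agent under the second-price rule but essentially not under the first-price rule. We reprove both, without using any result of \cite{KN}. Their separate study of generalized auctions is not treated here.

\subsection{Second-Price Auctions}

Although truthful bidding is dominant in a second-price auction, the low player's agent never learns it.

\begin{theorem}[\cite{KN}, Theorem 1]\label{thm:SP}
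Let two multiplicative-weights agents with values $v>w>0$ repeat a second-price auction. The bid distribution of the high player converges to the uniform distribution on the grid points of $(w,v]$. That of the low player converges to a distribution with full support on the grid points of $[0,w]$. In the limit the high player wins every auction, and his average payment is strictly below $w$.
\end{theorem}

The earlier arguments \cite{KN,AGPV} cut time into windows and show that, with high probability, the high player's weight on low bids decays geometrically from window to window. We use neither windows nor concentration bounds for this purpose. Instead we observe that one quantity, the probability that the high player fails to outbid the low player, governs both the fall of the high player's normalized total weight and the rise of the low player's total weight. The first cannot fall far, so the second cannot rise far.

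The argument in \cite{KN} is brief, but it treats the update parameter as a constant. For a constant parameter, our inequality gives the theorem in a few lines. Since it is uniform in the parameter, a routine limit argument also covers parameters that vanish with the horizon, as regret minimization requires. It gives, in addition, a bound on the price that does not degenerate as $\epsilon\to0$.

\subsection{First-Price Auctions}

Under the first-price rule, the agents do reach the outcome of a truthful second-price auction. The following slightly strengthens Theorem 2 of \cite{KN}.

\begin{theorem}\label{thm:FP}
Let two mean-based agents with values $v\ge w$ repeat a first-price auction, and suppose that the dynamics converge to a distribution. Under this distribution the price always lies between $\min(w,v-2\epsilon)$ and $w+\epsilon$. If $v>w$, the high player loses with probability at most $\epsilon/(v-w)$.
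\end{theorem}

Thus the average price converges to within $2\epsilon$ of $w$, and the winning probability tends to $1$ as $\epsilon/(v-w)\to0$. This is the sense in which the theorem is proved in \cite{KN}.

That proof introduces co-undominated coarse correlated equilibria, shows that mean-based limits are of this kind, and then analyzes them in four cases for unequal values and three more for equal values. All of this can be skipped. Every bid in the support of the limit is a \emph{best reply} to the opponent's marginal distribution, and one look at the high player's lowest bid then determines the price. Equal and unequal values are handled together, and the assumption in \cite{KN} that the agents minimize regret is not needed.

Kolumbus and Nisan conjectured that convergence need not be assumed, at least for multiplicative weights. A counting version of the lowest-bid argument proves this for all mean-based agents. This addition is not needed for Theorems \ref{thm:SP} and \ref{thm:FP}.

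\begin{theorem}\label{thm:uncond}
Let two mean-based agents with values $v\ge w$ play $T$ first-price auctions. The expected number of auctions whose price is outside $[w-2\epsilon,w+\epsilon]$ is $o(T)$. If $v>w$ and the high player's agent minimizes regret, then with probability tending to $1$ he loses at most a fraction $3\epsilon/(v-w+2\epsilon)+o(1)$ of the auctions.
\end{theorem}

\section{Further Related Work}

Aggarwal, Gupta, Perlroth and Velegkas \cite{AGPV} extend the second-price result to general deterministic truthful auctions and to unequal learning rates, using an analysis by epochs. We do not pursue these extensions. Tracking the total weight is the classical way to analyze multiplicative weights \cite{LW,AHK}, and the right half of our inequality is essentially the mistake bound for a learner who has a perfect expert. Our contribution is to apply the same potential to both agents and chain the two bounds. The approximation by a differential equation in Appendix \ref{app} is standard; see, e.g., \cite{BW}.

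Mean-based algorithms were defined by Braverman, Mao, Schneider and Weinberg \cite{BMSW}. Our Lemma \ref{lem:BR} adapts the classical observation that convergent fictitious play has a Nash equilibrium as its limit; see Fudenberg and Kreps \cite{FK}. Examining the lowest bid is the usual Bertrand undercutting argument, and it also appears within the case analysis of \cite{KN}.

The elimination of bids from the bottom up was used for fictitious play by Hon-Snir, Monderer and Sela \cite{HMS}. Deng, Hu, Lin and Zheng \cite{DHLZ} use it to show that mean-based agents reach a Nash equilibrium in time average when the highest value is tied, and Bichler, Durmann and Oberlechner \cite{BDO} extend the method to general games. Theorem \ref{thm:uncond} follows this pattern but needs an extra step: when $v\ge w+2\epsilon$, iterated strict dominance removes none of the high player's bids in $(0,w+\epsilon]$. Recently, Ahunbay, Zheng and Lin \cite{AZL} obtained the second-price outcome unconditionally for online gradient ascent, which is not mean-based. They describe the known mean-based results as partial, and we know of no earlier proof of Theorem \ref{thm:uncond} for $v>w$.

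\section{Preliminaries}

We use the model of \cite{KN} and measure money in units of $\epsilon$, so that values and bids are integers. In round $t$ the high player bids $x_t\in\{0,\dots,v\}$ and the low player bids $y_t\in\{0,\dots,w\}$, independently given the past. The higher bid wins, and a fair coin breaks ties. The winner pays his own bid in a first-price auction and the other bid in a second-price auction.

A bid \emph{earns}, in a given round, the utility that it would have obtained against the opponent's actual bid, averaged over the coin. Earnings always lie in $[0,v]$. An agent \emph{minimizes regret} if, with probability tending to $1$, his total utility in $T$ rounds is at least the total earnings of his best fixed bid minus $o(T)$. We write $|\cdot|$ for the $\ell_1$ norm. Constants in $O(\cdot)$ depend only on the integers $v$ and $w$.

A \emph{multiplicative-weights} agent starts with weight $1$ on each bid and bids with probabilities proportional to the weights. After each round it multiplies the weight of a bid that earned $u$ by $g(u)$, where either $g(u)=e^{\eta u}$ (Hedge) or $g(u)=1+\eta u$ (the linear version). Both agents use the same $g$, with update parameter $\eta>0$.

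In the next two definitions the algorithms may depend on the horizon $T$. Let $P_t$ be the empirical distribution of the pairs of bids in the first $t$ rounds.

\begin{definition}[\cite{KN}]\label{def:conv}
The dynamics \emph{converge to} $P$ if, for every $\delta>0$ and all large $T$, with probability at least $1-\delta$ we have $|P_t-P|<\delta$ for all $\delta T<t\le T$.
\end{definition}

\begin{definition}[\cite{BMSW}]
Let $\gamma=\gamma(T)\to0$. An action \emph{trails} in round $t$ if its total earnings in the earlier rounds are more than $\gamma T$ below those of another action of the same player.\footnote{Including round $t$ itself in the totals makes no difference: replace $\gamma$ by $\gamma+v/T$.} An agent is \emph{mean-based} if, for some such $\gamma$, it plays any given trailing action with probability at most $\gamma$ in each round.
\end{definition}

We use the larger of the two agents' $\gamma$'s for both. Call a round \emph{exceptional} if some agent plays a trailing action in it, and let $B$ be the number of exceptional rounds. If the two players have $n$ actions in all, then
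\begin{equation}\label{eq:B}
\E B\le n\gamma T=o(T).
\end{equation}
This is all that we use about mean-based agents.

\section{Limits of Mean-Based Dynamics}

The following lemma holds in every finite two-player game.

\begin{lemma}\label{lem:BR}
Suppose that the dynamics of two mean-based agents converge to a distribution with marginals $p$ and $q$. Then every action in the support of $p$ is a best reply to $q$, and vice versa.
\end{lemma}

\begin{proof}
Suppose that $a$ earns less than $a'$ against $q$. Then, for some $\kappa>0$, it earns at least $\kappa$ less against every distribution close enough to $q$. Fix a small $\delta>0$ and let $T$ be large. By \eqref{eq:B} and Markov's inequality, some play satisfies both $B\le\delta T$ and the event in Definition \ref{def:conv}. In this play, after each round $t>\delta T$, action $a$ is behind $a'$ by at least $\kappa\delta T>\gamma T$. So $a$ is played at most $\delta T+1+B\le3\delta T$ times, and hence $p(a)\le4\delta$. Letting $\delta\to0$ gives $p(a)=0$. The other player is symmetric.
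\end{proof}

\section{Second-Price Auctions}

Let $p_t$ and $q_t$ be the mixed strategies of the high and low players in round $t$, and let $U$ be the uniform distribution on $\{w+1,\dots,v\}$. We prove Theorem \ref{thm:SP} under both natural readings of ``converges.''

\begin{theorem*}[Precise form of Theorem \ref{thm:SP}]\leavevmode
\begin{enumerate}
\item[(a)] For fixed $\eta$, almost surely the high player loses only finitely many auctions, $p_t\to U$, and $q_t$ tends to a limit $q_\infty$ with $0<q_\infty(0)\le\dots\le q_\infty(w)$.
\item[(b)] If $\eta=\eta(T)\to0$ and $\eta T\to\infty$, the dynamics converge to $U\otimes q^*$, where $q^*$ is non-random and
\[
\frac{\theta}{w+1}\le q^*(0)\le\dots\le q^*(w),\qquad \theta=\Big(\frac{v-w}{v+1}\Big)^{2w/(v-w)}.
\]
\end{enumerate}
The average price tends to the mean of $q_\infty$ in (a) and of $q^*$ in (b), and is thus strictly below $w$ in the limit.
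\end{theorem*}

\subsection{The Total Weights}

At the start of round $t$, let $S_t$ be the low player's total weight, and let $R_t$ be the high player's total weight divided by the weight of his bid $v$. A higher bid always earns at least as much as a lower one, and all bids above $w$ earn the same. So $R_t$ decreases from $v+1$ and stays at least $v-w$, while $S_t$ increases from $w+1$ to some $S_\infty\le\infty$. Put
\[
\alpha=1-\frac{g((v-w)/2)}{g(v-w)}>0,\qquad \beta=g(w)-1>0.
\]

\begin{lemma}\label{lem:key}
For every $t\ge1$,
\begin{equation}\label{eq:key}
\frac1\beta\,\E\ln\frac{S_\infty}{S_t}\;\le\;\sum_{s\ge t}\Pr[x_s\le y_s]\;\le\;\frac1\alpha\,\E\ln\frac{R_t}{v-w}.
\end{equation}
\end{lemma}

\begin{proof}
In round $s$, the weight of a low player's bid $b\ge x_s$ grows by a factor of at most $1+\beta$, and his other weights do not change. A high player's bid $a\le y_s$ earns at most half of the amount $d\ge v-w$ that the bid $v$ earns. Since $g(d/2)/g(d)$ decreases in $d$, the weight of $a$ relative to $v$ is multiplied by at most $1-\alpha$. His other relative weights do not change. Using $\ln(1+z)\le z$, we get
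\[
\ln\frac{S_{s+1}}{S_s}\le\beta\sum_{b\ge x_s}q_s(b),\qquad
\ln\frac{R_s}{R_{s+1}}\ge\alpha\sum_{a\le y_s}p_s(a).
\]
Both sums have expectation $\Pr[x_s\le y_s]$. Take expectations and add over $s\ge t$.
\end{proof}

\begin{proof}[Proof of part (a)]
The right side of \eqref{eq:key} is finite. So, almost surely, $S_\infty<\infty$ and $x_s\le y_s$ happens only finitely often. The low player's weights are then nondecreasing in time and bounded, so they converge to finite positive limits. They are also ordered by bid. This gives $q_\infty$.

The ordering also gives $q_s(w)\ge1/(w+1)$. The probability $h_s=1-(v-w)/R_s$ that the high player bids at most $w$ is nonincreasing in $s$, so \eqref{eq:key} yields
\begin{equation}\label{eq:h}
t\,\E h_t\le\sum_{s\ge1}\E h_s\le(w+1)\sum_{s\ge1}\Pr[x_s\le y_s]=O(1/\alpha).
\end{equation}
Hence $h_t\to0$ almost surely. The bids above $w$ have equal weights, so $p_t\to U$. Eventually the price is always $y_t$, whose average tends to the mean of $q_\infty$ by the strong law for bounded martingale differences.
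\end{proof}

\noindent
Remark: With arbitrary positive initial weights, \eqref{eq:key} holds with $1$ in place of the denominator $v-w$. So the high player still loses finitely often and pays less than $w$ on average.

\subsection{Vanishing Update Parameter}

As $\eta\to0$ we have $\alpha\sim\eta(v-w)/2$ and $\beta\sim\eta w$, so $\beta/\alpha\to2w/(v-w)$. The one further point is that the randomness of $q_\infty$ disappears. For this we use a standard fact, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ode}
For each $\tau>0$ there is a non-random distribution $q^\tau$ with $\E|q_{\lfloor\tau/\eta\rfloor+1}-q^\tau|\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}[Proof of part (b)]
For each $\eta\le1$, let the agents run forever, so that $q_\infty$ is defined. No weight decreases, so $q_\infty\ge(S_t/S_\infty)\,q_t$ coordinatewise, and therefore $|q_t-q_\infty|\le2\ln(S_\infty/S_t)$. Also $|p_t-U|=2h_t$ and $\ln(R_t/(v-w))\le(v+1)h_t$. By \eqref{eq:key} and \eqref{eq:h},
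\begin{equation}\label{eq:tail}
\E|p_t-U|+\E|q_t-q_\infty|=O\big(1/(\eta t)\big).
\end{equation}
With Lemma \ref{lem:ode}, this gives $\limsup_{\eta\to0}\E|q_\infty-q^\tau|=O(1/\tau)$. Thus $q^\tau$ is Cauchy as $\tau\to\infty$, and its limit $q^*$ satisfies $\E|q_\infty-q^*|\to0$ as $\eta\to0$. The ordering of $q_\infty$ passes to $q^*$. So does the following bound, which comes from Jensen's inequality and \eqref{eq:key} with $t=1$:
\[
\E q_\infty(0)\ge\E\frac1{S_\infty}\ge e^{-\E\ln S_\infty}\ge\frac1{w+1}\Big(\frac{v-w}{v+1}\Big)^{\beta/\alpha}.
\]

Since $\eta T\to\infty$, \eqref{eq:tail} now gives $\sum_{t\le T}\E|p_t\otimes q_t-U\otimes q^*|=o(T)$. The process $tP_t-\sum_{s\le t}p_s\otimes q_s$ is a martingale with bounded increments, so by Doob's inequality its largest norm up to time $T$ has expectation $O(\sqrt T)$. Hence
\[
\E\max_{t\le T}\,t\,|P_t-U\otimes q^*|=o(T),
\]
and Markov's inequality gives convergence in the sense of Definition \ref{def:conv}. Under $U\otimes q^*$ the high player always wins and pays the low player's bid.
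\end{proof}

\noindent
Remark: In the original units $\theta=\big(\frac{v-w}{v+\epsilon}\big)^{2w/(v-w)}$, and the limiting price in (b) lies between $w/2$ and $w-\theta w/2$. So its distance from $w$ does not vanish with $\epsilon$, and it tends to $w/2$ as $v\to\infty$.

\section{First-Price Auctions}

\subsection{Convergent Dynamics}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
Let $p$ and $q$ be the marginals of the limit for the high and low players. By Lemma \ref{lem:BR}, each is supported on best replies to the other. The bid $w+1$ always wins, so $p$ uses no higher bid.

Let $a$ be the lowest bid in the support of $p$, and suppose that $a\le w-1$ and $a\le v-3$. The low player earns a positive amount by bidding $a$. Hence so does every bid in the support of $q$, and this support lies in $[a,w-1]$. The high player's bid $a$ therefore earns exactly $q(a)(v-a)/2$. If $q(a)>0$, the bid $a+1$ earns at least $q(a)(v-a-1)$, which is more. If $q(a)=0$, then $a$ earns nothing, while $w-1$ earns a positive amount. Either way $a$ is not a best reply, a contradiction. So $a\ge\min(w,v-2)$, and the price, which is the larger of the two bids, lies in $[\min(w,v-2),w+1]$.

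The bound on the losing probability is trivial if $v=w+1$. If $v\ge w+2$, then $a\ge w$, so the high player loses only in a tie at $w$, which has him lose with probability at most $q(w)/2$. If such a tie can occur, then $w$ is a best reply to $q$. Comparing it with $w+1$ gives $(v-w)(1-q(w)/2)\ge v-w-1$, that is, $q(w)/2\le1/(v-w)$.
\end{proof}

\subsection{Arbitrary Dynamics}

Without a limit distribution, we replace the lowest bid in the support by the lowest bid that is played often.

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Fix any play and put $D=\gamma T+B+1$. We show that the high player bids outside $[w-2,w+1]$ in only $O(D)$ rounds. Since $\E D=o(T)$ by \eqref{eq:B}, this proves the statement about the price.

A bid above $w+1$ falls behind $w+1$ by at least $1$ in every round, so it is played $O(D)$ times. We prove the same bound for the bids $k=0,\dots,w-3$ by induction on $k$. Let $A=O(D)$ be the number of rounds in which the high player bids below $k$, and let $K=\lfloor8(wA+\gamma T)\rfloor+1=O(D)$. Let $\sigma$ be the round in which he bids in $[k,w-1]$ for the $K$th time. If there is no such round, we are done.

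\medskip\noindent
\emph{Claim 1}: In every non-exceptional round after $\sigma$, the low player bids in $[k+1,w-1]$.

\smallskip\noindent
\emph{Proof}: At the start of such a round, let $M$ be the largest total earned by any of the low player's bids. The bid $w-1$ shows that $M\ge K/2$. Whenever the high player bids at least $k$, a bid $b\le k$ earns at most $3/4$ of what $k+1$ earns, because $(w-k)/2\le\frac34(w-k-1)$. So $b$ has earned at most $wA+3M/4$ in total. The same is true of the bid $w$, which earns nothing. All these bids trail, since $M/4-wA>\gamma T$.

\medskip\noindent
\emph{Claim 2}: There are a round $s\le\sigma$ with $\sigma-s=O(D)$ and a bid $c\in[w-1,v-1]$ of the high player such that, at the start of round $s$, the bid $k$ is ahead of $c$ by at most $\gamma T$.

\smallskip\noindent
\emph{Proof}: Let $s$ be the last non-exceptional round up to $\sigma$ with $x_s\ge w$, and let $c=\min(x_s,v-1)$. The bid $x_s$ does not trail in round $s$, and $c$ has earned at least as much as $x_s$, since the bid $v$ earns nothing. If there is no such round, take $s=1$ and $c=w-1$. In both cases each round in $(s,\sigma]$ is exceptional or has a high player's bid below $w$. So $\sigma-s\le B+A+K$.

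\medskip
By the two claims, in all but $O(D)$ of the rounds from $s$ on, the high player's bid $k$ earns nothing and $c$ earns at least $1/2$. In each remaining round, $k$ gains at most $v$ on $c$. Hence $k$ trails in every round after $s+O(D)$. It is therefore played at most $K+O(D)+B=O(D)$ times, which completes the induction.

Finally, let $v>w$ and let the high player win $W$ auctions. His total utility is at most $(v-w+2)W+O(D)$, while the fixed bid $w+1$ earns $(v-w-1)T$. If his regret is $o(T)$, then with probability tending to $1$ we get $W/T\ge1-3/(v-w+2)-o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGPV} G. Aggarwal, A. Gupta, A. Perlroth, G. Velegkas. Randomized truthful auctions with learning agents. NeurIPS, 2024. arXiv:2411.09517.

\bibitem{AZL} M. \c{S}. Ahunbay, W. Zheng, T. Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.

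\bibitem{AHK} S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. Theory of Computing 8, 2012.

\bibitem{BW} M. Bena\"im, J. W. Weibull. Deterministic approximation of stochastic evolution in games. Econometrica 71, 2003.

\bibitem{BDO} M. Bichler, J. Durmann, M. Oberlechner. Online optimization algorithms in repeated price competition: equilibrium learning and algorithmic collusion. arXiv:2412.15707.

\bibitem{BMSW} M. Braverman, J. Mao, J. Schneider, S. M. Weinberg. Selling to a no-regret buyer. EC, 2018.

\bibitem{DHLZ} X. Deng, X. Hu, T. Lin, W. Zheng. Nash convergence of mean-based learning algorithms in first-price auctions. WWW, 2022. arXiv:2110.03906.

\bibitem{FK} D. Fudenberg, D. M. Kreps. Learning mixed equilibria. Games and Economic Behavior 5, 1993.

\bibitem{HMS} S. Hon-Snir, D. Monderer, A. Sela. A learning approach to auctions. Journal of Economic Theory 82, 1998.

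\bibitem{KN} Y. Kolumbus, N. Nisan. Auctions between regret-minimizing agents. WWW, 2022. arXiv:2110.11855.

\bibitem{LW} N. Littlestone, M. K. Warmuth. The weighted majority algorithm. Information and Computation 108, 1994.

\end{thebibliography}

\appendix
\section{Second-Price Auctions}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
Let $z_t$ be the vector of the logarithms of both agents' weights after $t$ rounds. Let $F(z)$ be the vector of expected earnings of all bids when each agent bids with probabilities proportional to $e^z$. The map $F$ is bounded and Lipschitz. Since $\ln g(u)=\eta u+O(\eta^2)$, the step $z_{t+1}-z_t$ has size $O(\eta)$ and conditional mean $\eta F(z_t)+O(\eta^2)$.

Let $\zeta$ solve $\zeta'=F(\zeta)$ with $\zeta(0)=0$, and put $d_t=z_t-\zeta(\eta t)$. Then $d_0=0$, and $d_{t+1}-d_t$ has size $O(\eta)$ and conditional mean $O(\eta\|d_t\|+\eta^2)$, where $\|\cdot\|$ is the Euclidean norm. Expanding the square gives, for a constant $C$,
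\[
\E\|d_{t+1}\|^2\le(1+C\eta)\,\E\|d_t\|^2+C\eta^2 .
\]
By induction, $\E\|d_t\|^2+\eta\le\eta(1+C\eta)^t\le\eta e^{C\tau}$ for $t\le\tau/\eta$. Hence $z_{\lfloor\tau/\eta\rfloor}\to\zeta(\tau)$ in mean square. The mixed strategies are Lipschitz functions of $z$, so we may take $q^\tau$ to be the low player's mixed strategy at $\zeta(\tau)$.
\end{proof}

\end{document}
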